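\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Ga}{{\mathbf{G}}_{\rm{a}}}
\newcommand{\Gm}{{\mathbf{G}}_{\rm{m}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\imp}{Imp}
\DeclareMathOperator{\R}{R}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{RIGIDITY AND POLAR PARTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rosengarten's rigidity theorem for morphisms from products of curves into solvable groups that contain no copy of $\Ga$. One takes the polar part of the morphism in every variable, and a single change of coordinates turns this into a family of maps from the affine line into a wound unipotent group. The argument works under a weaker hypothesis than the original one. We also make two necessary corrections to the original statement.
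\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The basic properties of abelian varieties rest on the following classical fact about morphisms out of a product.

\begin{lemma}[{\cite[Ch.\,II, \S4]{mumford}}]
\label{classical}
Let $V, W, Z$ be varieties over an algebraically closed field, with $V$ proper. A morphism $V \times W \rightarrow Z$ that is constant on $V \times \{w\}$ for one closed point $w \in W$ factors through the projection to $W$.
\end{lemma}

Rosengarten \cite[Th.\,1.2]{rosrigidity} found an analogue in characteristic $p$ in which the factors are curves that need not be proper, and the target is a solvable group without a copy of $\Ga$. Properness is replaced by a bound on the inseparability of the points at infinity. The purpose of this paper is to give an elementary proof of his theorem.

The statement needs two definitions. The {\em degree of imperfection} of a finite extension $L/K$ of fields of characteristic $p > 0$ is $\imp(L/K) := \log_p[L : KL^p]$. Given pointed $K$-schemes $(X_i, x_i)$ and a $K$-group scheme $G$, we call a $K$-morphism $X_1 \times \dots \times X_n \rightarrow G$ {\em multipointed} if, for every $i$, it becomes the constant map $1_G$ when the $i$th coordinate is set equal to $x_i$.

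\begin{theorem}[Rigidity Theorem]
\label{main}
Let $K$ be a field of characteristic $p > 0$. For $1 \leq i \leq n$, let $\overline{X}_i$ be a smooth proper geometrically connected curve over $K$, let $X_i \subset \overline{X}_i$ be the complement of a finite set $D_i$ of closed points, and let $x_i \in X_i(K)$. Assume that
\begin{equation}
\label{hyp}
\imp(K(d_1, \dots, d_n)/K) < n \quad \mbox{for all } (d_1, \dots, d_n) \in D_1(\overline{K}) \times \dots \times D_n(\overline{K}).
\end{equation}
Let $G$ be a solvable $K$-group scheme of finite type with no $K$-subgroup isomorphic to $\Ga$. If $n = 1$, assume also that the smooth connected $K$-subgroups of $G$ are unipotent. Then every multipointed $K$-morphism $f\colon X_1 \times \dots \times X_n \rightarrow G$ is the constant map $1_G$.
\end{theorem}

The hypothesis in \cite[Th.\,1.2]{rosrigidity} is that $n > r := \imp(L/K)$, where $L$ is a compositum of the residue fields of {\em all} of the points of $D_1 \sqcup \dots \sqcup D_n$. Each field in (\ref{hyp}) lies in such a compositum, so that hypothesis implies (\ref{hyp}) by Lemma \ref{imp}(i) below. By Lemma \ref{imp}(ii), the same is true if $r$ is computed over a separable closure of $K$, which is where the proof in \cite{rosrigidity} takes place. Note also that (\ref{hyp}) is automatic when $[K : K^p] < p^n$, because $[L : KL^p] \leq [L : L^p] = [K : K^p]$ for every finite extension $L/K$.

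\begin{remark}
\label{corrections}
The statement of \cite[Th.\,1.2]{rosrigidity} needs two corrections, and it is false without either of them. Theorem \ref{main} contains the corrected statement in full.
\begin{itemize}
\item[(i)] No extra condition is imposed there when $n = 1$. But the identity map of $\Gm = \P^1 \backslash \{0, \infty\}$, pointed at $1$, is a counterexample with $n = 1$ and $r = 0$.
\item[(ii)] The number $r$ is asserted in \cite[Prop.\,2.5]{rosrigidity} to be independent of the compositum $L$. This is true when $K$ is separably closed, but not in general. When $r$ does depend on $L$, the condition $n > r$ must be read as holding for every $L$, as we did above. Example \ref{counterexample} shows that one $L$ is not enough.
\end{itemize}
\end{remark}

The original proof occupies \cite[\S\S3--6]{rosrigidity}. It uses the structure theory of permawound groups \cite{rospermawound} to reduce to one particular target, computes with a moduli space of maps into that target, and then inducts on $r$ by means of an inseparable extension of the ground field. This handles projective lines with one point removed, and other curves are reached through generalized Jacobians \cite{rosmoduli}. We know of no other proof. Later papers such as \cite{rosext} and \cite{lz} quote consequences of the theorem from \cite{rosrigidity}.

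Our proof uses none of these tools. Standard structure theory reduces us to a separably closed field and a wound group $U \subset \Ga^N$ defined by a $p$-polynomial. Passing to polar parts is $K$-linear and commutes with $p$th powers, so the polar part of $f$ at a point $(d_1, \dots, d_n)$ still satisfies the equation of $U$. By (\ref{hyp}), one coordinate of this point is a polynomial in the others. Subtracting that polynomial moves one of the poles to the rational point $0$. A polar part at $0$ is a function on the affine line $\P^1 \backslash \{0\}$, and $U$ receives no nonconstant map from the affine line. Hence all of the polar parts of $f$ vanish, and so does $f$.

Several ingredients have precedents. Partial fractions for maps into unipotent groups appear in \cite[Lem.\,7.3]{rosrigidity}, where they serve the applications of rigidity rather than its proof. Our modules of polar parts in $n$ variables are the top local cohomology modules of $\A^n$ at closed points, and Lemma \ref{shift} is an explicit instance of the fact that local cohomology does not depend on a choice of parameters \cite{hartshorne}. In this language, Proposition \ref{vanishing} is a vanishing statement for local cohomology of degree $n$ with coefficients in $U$. The closest earlier result that we know is the purity theorem of Bouthier, \v{C}esnavi\v{c}ius, and Scavia for torsors under wound groups \cite[Th.\,4.3.1]{bcs}, which concerns degree $2$. We do not use it, but we claim no novelty for the case $n = 2$ of Proposition \ref{vanishing}, nor for the idea that a smooth hypersurface through the point forces such vanishing.

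In \S\ref{impsection} we collect three facts about field extensions. The heart of the argument is \S\ref{polarsection}, and the proof of Theorem \ref{main} is completed in \S\ref{proofsection}. The example promised in Remark \ref{corrections}(ii) is given in \S\ref{examplesection}.

\subsection{Notation and Conventions}

The field $K$ always has characteristic $p > 0$. We fix an algebraic closure $\overline{K}$, and $K_s \subset \overline{K}$ is the separable closure. The field $K(d_1, \dots, d_n) \subset \overline{K}$ is the one generated by the residue fields of the $\overline{K}$-points $d_i$. Varieties are integral, and unadorned tensor products are over $K$. A {\em $p$-polynomial} is a $K$-linear combination of monomials $Z_j^{p^e}$ with $e \geq 0$. A smooth connected unipotent $K$-group $U$ is {\em wound} if every $K$-morphism of schemes $\A^1 \rightarrow U$ is constant \cite[Def.\,B.2.1]{cgp}.

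\section{Degree of imperfection}
\label{impsection}

The invariant $\imp(L/K)$ goes back to Becker and MacLane \cite{beckermaclane}. It equals $\dim_L \Omega^1_{L/K}$ \cite[Th.\,26.5]{matsumura}. The properties that we need are also found in \cite[\S\S2, 5]{rosrigidity}, and we include their short proofs.

\begin{lemma}
\label{imp}
Let $L \subset \overline{K}$ be a finite extension of $K$.
\begin{itemize}
\item[(i)] If $K \subset E \subset L$ is an intermediate field, then $\imp(E/K) \leq \imp(L/K)$.
\item[(ii)] One has $\imp(LK_s/K_s) = \imp(L/K)$.
\item[(iii)] If $K = K_s$ and $L = K(\alpha_1, \dots, \alpha_n)$ with $n > \imp(L/K)$, then some $\alpha_i$ is a polynomial over $K$ in the others.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $[L : KL^p][KL^p : KE^p] = [L : E][E : KE^p]$, while $[KL^p : KE^p] \leq [L^p : E^p] = [L : E]$.

(ii) The extensions $K_s/K$ and $LK_s/L$ are separable algebraic, so $\Omega^1_{LK_s/K_s} = \Omega^1_{LK_s/K} = LK_s \otimes_L \Omega^1_{L/K}$.

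(iii) The $n$ differentials ${\rm{d}}\alpha_j$ span $\Omega^1_{L/K}$, which has dimension $< n$, so they still span after some ${\rm{d}}\alpha_i$ is omitted. The field $E := K[\alpha_j \mid j \neq i]$ then satisfies $\Omega^1_{L/E} = 0$, so $L/E$ is separable. It is also purely inseparable, so $L = E$.
\end{proof}

\section{Polar parts}
\label{polarsection}

Throughout this section $K$ is separably closed. Polar parts cannot be multiplied, but they can be added, scaled, and raised to the $p$th power. That is all one needs in order to evaluate a $p$-polynomial, and it is the structure recorded in the following standard definition.

\begin{definition}
A {\em Frobenius module} is a $K$-vector space $M$ with an additive self-map $m \mapsto m^p$ such that $(cm)^p = c^pm^p$ for $c \in K$. A morphism of Frobenius modules is a $K$-linear map that commutes with these self-maps.
\end{definition}

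Commutative $K$-algebras and their ideals are Frobenius modules. So are quotients by Frobenius submodules, direct sums, and tensor products, the last with $(m \otimes m')^p := m^p \otimes m'^p$. If $U \subset \Ga^N$ is the zero scheme of a $p$-polynomial $F$, we put
\[
U(M) := \{m \in M^N \mid F(m) = 0\}.
\]
For a $K$-algebra $M$ this has its usual meaning. The functor $M \mapsto U(M)$ preserves injections and finite direct sums.

The minimal polynomial over $K$ of an element $\alpha \in \overline{K}$ has the form $\pi_\alpha = T^q - a$, where $q \geq 1$ is a power of $p$. The Frobenius module of {\em polar parts at $\alpha$} is
\[
P_\alpha := K[T, 1/\pi_\alpha]/K[T].
\]
By division with remainder, the fractions that vanish at $T = \infty$ form a complement to $K[T]$ in $K[T, 1/\pi_\alpha]$. This complement is stable under $p$th powers, so as Frobenius modules
\begin{equation}
\label{lift}
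P_\alpha \hookrightarrow K[T, 1/\pi_\alpha], \qquad P_0 \simeq ZK[Z] \quad (Z := 1/T).
\end{equation}

We first show that a function on any curve is determined, up to a constant, by elements of the modules $P_\alpha$.

\begin{lemma}
\label{embed}
Let $\overline{X}$ be a smooth proper connected curve over $K$, let $X$ be the complement of a finite set $D$ of closed points, and let $I \subset \Gamma(X, \calO_X)$ be the ideal of functions vanishing at a given $x \in X(K)$. Then there are generators $\alpha(d)$ of the extensions $K(d)/K$, $d \in D$, and an injection of Frobenius modules
\[
I \hookrightarrow \bigoplus_{d \in D} P_{\alpha(d)}.
\]
\end{lemma}

\begin{proof}
Write $\calO_d$ for the local ring of $\overline{X}$ at $d$. The morphism $I \rightarrow \bigoplus_{d \in D} K(X)/\calO_d$ is injective: a function in the kernel is regular on $\overline{X}$, hence constant, hence zero. It remains to identify the summands.

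Choose an \'etale map $T$ from a neighborhood of $d$ to $\A^1$, and let $\alpha := T(d) \in K(d)$. The extension $K(d)/K(\alpha)$ is both separable and purely inseparable, so $K(d) = K(\alpha)$. Since $T$ is unramified, $\pi := \pi_\alpha(T)$ is a uniformizer of $\calO_d$. The maps
\[
\pi^{-k}K[T]/\pi^{1-k}K[T] \longrightarrow \pi^{-k}\calO_d/\pi^{1-k}\calO_d, \qquad k \geq 1,
\]
are therefore bijective. By induction on the order of the pole, the natural morphism of Frobenius modules $P_\alpha \rightarrow K(X)/\calO_d$ is bijective too.
\end{proof}

The next lemma is the key step. It moves a pole to the origin.

\begin{lemma}
\label{shift}
Let $\alpha_1, \dots, \alpha_n \in \overline{K}$ with $\alpha_n \in K[\alpha_1, \dots, \alpha_{n-1}]$, and let $M := P_{\alpha_1} \otimes \dots \otimes P_{\alpha_{n-1}}$ $($so $M = K$ if $n = 1)$. Then $M \otimes P_{\alpha_n} \simeq M \otimes P_0$ as Frobenius modules.
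\end{lemma}

\begin{proof}
The space $M$ is a module over $B := K[T_1, \dots, T_{n-1}]$, with $(bm)^p = b^pm^p$. Each of its elements is killed by a power of the ideal $J := (\pi_{\alpha_1}(T_1), \dots, \pi_{\alpha_{n-1}}(T_{n-1}))$. Choose $g \in B$ with $g(\alpha_1, \dots, \alpha_{n-1}) = \alpha_n$, and put
\[
\pi := \pi_{\alpha_n}(T) = T^q - a, \qquad Y := T - g, \qquad S := B[T] = B[Y].
\]
The element
\[
\pi - Y^q = g^q - a \in B
\]
vanishes at $(\alpha_1, \dots, \alpha_{n-1})$, which is the only zero of $J$ over $\overline{K}$. By the Nullstellensatz, some power of it lies in $J$. It thus acts locally nilpotently on $M \otimes_B S'$ for every $S$-algebra $S'$.

The sum of an automorphism and a locally nilpotent endomorphism commuting with it is again an automorphism, by the geometric series. So $\pi$ acts bijectively on $M \otimes_B S'$ if and only if $Y$ does. Taking $S' = S[1/\pi]$ and $S' = S[1/Y]$, we see that both localization maps
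\[
M \otimes_B S[1/\pi] \longrightarrow M \otimes_B S[1/(\pi Y)] \longleftarrow M \otimes_B S[1/Y]
\]
are bijective. They commute with the operation $m \otimes s \mapsto m^p \otimes s^p$ and with the natural maps from $M \otimes_B S$. Dividing by the images of $M \otimes_B S$ gives an isomorphism of Frobenius modules
\[
M \otimes_B (S[1/\pi]/S) \simeq M \otimes_B (S[1/Y]/S).
\]
Since $S = B[T]$, the left side is $M \otimes P_{\alpha_n}$. Since $S = B[Y]$, the right side is $M \otimes P_0$.
\end{proof}

For instance, let $n = 2$ and $\alpha_1 = \alpha_2 = a^{1/p} \notin K$. Then $Y = T_2 - T_1$, and the isomorphism carries $(T_1^p - a)^{-1}(T_2^p - a)^{-1}$ to $(T_1^p - a)^{-1}Y^{-p}$.

\begin{proposition}
\label{vanishing}
Let $U \subset \Ga^N$ be a wound group defined by a $p$-polynomial. If $\alpha_1, \dots, \alpha_n \in \overline{K}$ satisfy $\imp(K(\alpha_1, \dots, \alpha_n)/K) < n$, then $U(P_{\alpha_1} \otimes \dots \otimes P_{\alpha_n}) = 0$.
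\end{proposition}

\begin{proof}
By Lemma \ref{imp}(iii), we may renumber so that $\alpha_n \in K[\alpha_1, \dots, \alpha_{n-1}]$. Let $C := \bigotimes_{i < n} K[T_i, 1/\pi_{\alpha_i}(T_i)]$, the coordinate ring of a dense open subscheme $W \subset \A^{n-1}$. Lemma \ref{shift} and (\ref{lift}) give an injection of Frobenius modules
\[
P_{\alpha_1} \otimes \dots \otimes P_{\alpha_n} \simeq P_{\alpha_1} \otimes \dots \otimes P_{\alpha_{n-1}} \otimes P_0 \hookrightarrow ZC[Z].
\]
It therefore suffices to show that $U(ZC[Z]) = 0$. An element of this group is a $K$-morphism $h\colon W \times \A^1 \rightarrow U$ that vanishes on $W \times \{0\}$. As $U$ is wound, $h$ vanishes on $\{w\} \times \A^1$ for every $w \in W(K)$. These points $w$ are dense in $W$ because $K$ is infinite, so $h = 0$.
\end{proof}

\section{Proof of the rigidity theorem}
\label{proofsection}

The essential case of the theorem follows at once from the previous section.

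\begin{proposition}
\label{woundcase}
Theorem $\ref{main}$ holds if $K$ is separably closed and $G = U \subset \Ga^N$ is a wound group defined by a $p$-polynomial.
\end{proposition}

\begin{proof}
Write $\Gamma(X_i, \calO_{X_i}) = K \oplus I_i$, where $I_i$ is the ideal of functions vanishing at $x_i$. The ring of global functions on $\prod X_i$ is $\bigotimes_i (K \oplus I_i)$, and setting the $i$th coordinate equal to $x_i$ is the projection of the $i$th factor onto $K$. Since $f$ is multipointed, its $N$ coordinates therefore lie in $I_1 \otimes \dots \otimes I_n$. Tensoring together the injections of Lemma \ref{embed}, we obtain
\[
f \in U(I_1 \otimes \dots \otimes I_n) \hookrightarrow \bigoplus_{d_1 \in D_1, \dots, d_n \in D_n} U(P_{\alpha(d_1)} \otimes \dots \otimes P_{\alpha(d_n)}).
\]
Here $K(\alpha(d_1), \dots, \alpha(d_n)) = K(d_1, \dots, d_n)$, so every summand vanishes by (\ref{hyp}) and Proposition \ref{vanishing}.
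\end{proof}

The reduction to this case uses the following standard facts about algebraic groups.

\begin{itemize}
\item[(A)] Let $f\colon X \rightarrow G$ be a $K$-morphism from a geometrically integral $K$-variety to a $K$-group scheme of finite type, with $1_G \in f(X(K))$. There is a smallest closed subgroup scheme through which $f$ factors, the subgroup {\em generated} by $f$. It is smooth and connected, and its formation commutes with field extension \cite[Exp.\,VI$_{\rm{B}}$, \S7]{sga3}.
\item[(B)] A smooth connected solvable group $G$ over an algebraically closed field has closed subgroups $G_2 \trianglelefteq G_1 \trianglelefteq G$ such that $G/G_1$ is an abelian variety, $G_1/G_2$ is a torus, and $G_2$ is unipotent \cite[Th.\,1.1]{chevalley}, \cite[Th.\,10.6]{borel}.
\item[(C)] (Weil) A rational map from a smooth variety to an abelian variety is defined everywhere \cite[Th.\,3.1]{milne}.
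\item[(D)] (Tits) A smooth connected unipotent $K$-group with no $K$-subgroup isomorphic to $\Ga$ is wound, and it remains wound over $K_s$ \cite[Prop.\,B.3.2]{cgp}. A nontrivial wound group has a nontrivial wound quotient that is commutative and $p$-torsion \cite[Prop.\,B.3.2, Cor.\,B.3.3]{cgp}. Over an infinite field, such a quotient is isomorphic to the zero scheme of a $p$-polynomial in some $\Ga^N$ \cite[Prop.\,B.1.13]{cgp}.
\end{itemize}

The next lemma is also classical. For tori it is a case of Rosenlicht's theorem on units.

\begin{lemma}
\label{semiabelian}
Let $(X_i, x_i)$ be pointed curves as in Theorem $\ref{main}$, with $K$ algebraically closed and $n \geq 2$. If $Q$ is an abelian variety or a torus, then every multipointed morphism $f\colon \prod X_i \rightarrow Q$ is trivial.
\end{lemma}

\begin{proof}
Let $W := X_2 \times \dots \times X_n$ and $w := (x_2, \dots, x_n)$. Because $n \geq 2$, the map $f$ is trivial on $X_1 \times \{w\}$. We claim that $f$ extends to $\overline{X}_1 \times W$. For an abelian variety this is (C). For a torus we may assume that $Q = \Gm$. The divisor of $f$ on the smooth variety $\overline{X}_1 \times W$ is then $E \times W$ for a divisor $E$ supported on $D_1$, and restricting to $\overline{X}_1 \times \{w\}$ shows that $E = 0$. This proves the claim. By Lemma \ref{classical}, the extension factors through $W$. It is trivial on $\{x_1\} \times W$, hence trivial.
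\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By (A), we may replace $G$ with the subgroup generated by $f$. Then $G$ is smooth and connected, and $f$ generates it over every extension of $K$.

We claim that $G$ is unipotent. For $n = 1$ this was assumed. For $n \geq 2$, take $G_2 \trianglelefteq G_1 \trianglelefteq G_{\overline{K}}$ as in (B). Lemma \ref{semiabelian} shows first that $f_{\overline{K}}$ factors through $G_1$, and then that it factors through $G_2$. Thus $G_{\overline{K}} = G_2$, which proves the claim.

By (D), $G_{K_s}$ is wound, and by Lemma \ref{imp}(ii), the condition (\ref{hyp}) still holds over $K_s$. So we may assume that $K = K_s$ and that $G$ is wound. If $G \neq 1$, then (D) provides a surjective homomorphism $\phi\colon G \rightarrow U$ onto a nontrivial wound group defined by a $p$-polynomial. Proposition \ref{woundcase} gives $\phi \circ f = 0$, so $f$ factors through $\ker(\phi) \neq G$. This is impossible, since $f$ generates $G$. Hence $G = 1$.
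\end{proof}

\section{Dependence on the compositum}
\label{examplesection}

In this last section we justify Remark \ref{corrections}(ii). Nothing here is needed for the proof of Theorem \ref{main}. The equation below is a two-parameter form of one due to Oesterl\'e \cite[Ch.\,VI, Prop.\,5.3]{oesterle}, and multiplying solutions of one-parameter equations is in the spirit of the pairings of \cite[\S9]{rosrigidity}.

\begin{example}
\label{counterexample}
Let $K' := \F_p(a, b)$ with $a, b$ indeterminates. It is a quadratic Galois extension of $K := \F_p(a + b, ab)$. The elements $a^{1/p}$ and $b^{1/p}$ are conjugate over $K$, so they define a single closed point $d \in \P^1_K$. Take $n = 2$, $X_1 = X_2 := \P^1_K \backslash \{d\}$, and $x_1 = x_2 := \infty$. Both $K(a^{1/p})$ and $K(a^{1/p}, b^{1/p})$ are composita $L$ of two copies of $K(d)$. In each case $KL^p = K'$, so their degrees of imperfection over $K$ are $1$ and $2$, respectively. Thus $n > r$ for the first compositum. We show that rigidity nevertheless fails.

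Consider the $K'$-group
\[
U := \Bigl\{Z_{p-1,\,p-1} = \sum_{0 \leq i, j < p} a^ib^jZ_{i,j}^p\Bigr\} \subset \Ga^{p^2}.
\]
Every $K'$-morphism $\A^1 \rightarrow U$ is constant. Indeed, given a solution in polynomials of maximal degree $e > 0$, the terms of degree $pe$ would yield a nontrivial linear relation over $K'^p$ among the $a^ib^j$, and there is none. The Weil restriction $G := \R_{K'/K}(U)$ is therefore a commutative $K$-group of finite type that contains no copy of $\Ga$.

Let $s, t$ be the coordinates on $X_1, X_2$. The functions
\[
Z_{i,j} := \frac{s^{p-1-i}}{s^p - a} \cdot \frac{t^{p-1-j}}{t^p - b}
\]
are regular on $(X_1 \times X_2)_{K'}$ and vanish when $s = \infty$ or $t = \infty$. They satisfy the equation of $U$, by the identity $\sum_{i=0}^{p-1} a^is^{p(p-1-i)} = (s^p - a)^{p-1}$ and its analogue for $b$ and $t$. So they define a nonzero multipointed $K'$-morphism to $U$, and hence a nonzero multipointed $K$-morphism $X_1 \times X_2 \rightarrow G$.
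\end{example}

The discrepancy with \cite[Prop.\,2.5]{rosrigidity} comes from \cite[Lem.\,2.4]{rosrigidity}, which would give $K_s(a^{1/p}) = K_s(b^{1/p})$ here. The freedom to choose the compositum is also invoked in the proofs of \cite[Ths.\,1.6, 1.7]{rosrigidity}. We make no claim about those two theorems.

\end{document}
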